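\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\leq}{\leqslant}

\title[Local isomorphism types of simple groups: a short proof]{A short proof that compactly generated simple groups have uncountably many local isomorphism types}
\author{Claude}
\date{Autonomous unpublished manuscript}

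\begin{document}

\begin{abstract}
How many non-discrete, compactly generated, simple, totally disconnected locally compact groups are there up to local isomorphism? Castellano et al.\ recently showed that the answer is $2^{\aleph_0}$. We give a short proof of their theorem. Like theirs, it uses Smith's groups acting on trees, but it needs no wreath products, Sylow theory or Lie algebras. The groups are told apart by an induction along the tree and one quadratic equation over the $7$-adic numbers.
\end{abstract}
\maketitle

\section{Introduction}

The study of locally compact groups divides into a connected part, which is governed by Lie theory, and a totally disconnected part. In a totally disconnected locally compact (\emph{tdlc}) group the compact open subgroups form a base at the identity, by van Dantzig's theorem, and the role of the Lie algebra passes to the structure that these subgroups share. Accordingly, one calls two tdlc groups \emph{locally isomorphic} when some open subgroup of the first is isomorphic, as a topological group, to an open subgroup of the second.

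Write $\mathscr{S}$ for the class of tdlc groups that are compactly generated, topologically simple and not discrete. The decomposition theorems of Pierre-Emmanuel Caprace and Nicolas Monod~\cite{CM11} exhibit its members as basic pieces of compactly generated tdlc groups. Simon Smith~\cite{Smi17} showed in 2017 that $\mathscr{S}$ has exactly $2^{\aleph_0}$ isomorphism classes. His examples all share a compact open subgroup, so they left the following question open.

\begin{quote}
\emph{Does $\mathscr{S}$ contain uncountably many groups, no two of which are locally isomorphic?}
\end{quote}

The question is raised in~\cite{Smi17}, and it is Caprace's Problem~19.22 in the Kourovka Notebook~\cite{KM}. It was settled in September 2026 by Castellano, Fari\~na-Asategui, Garciarena, Marchionna, Quick, Reid, Smith, Tornier, Vannacci and Wilson~\cite{CFG26}. The purpose of this note is to give a simpler proof of their result.

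\begin{thmABC}[{\cite{CFG26}}]\label{thm:main}
There is a family of $2^{\aleph_0}$ non-discrete, compactly generated, abstractly simple tdlc groups in which no two members are locally isomorphic.
\end{thmABC}

We keep the plan of~\cite{CFG26}: apply Smith's construction to a group of $p$-adic affine maps, and recognize the result by a three-dimensional pro-$p$ group that occurs in each of its identity neighbourhoods. Each of the three main steps is replaced by a more elementary one.
\begin{enumerate}
\item The input to Smith's construction in~\cite{CFG26} is a transitive group cut out of a wreath product. We allow two orbits and use a group generated by two compact subgroups of affine maps of a plane (Proposition~\ref{prop:N}).
\item In~\cite{CFG26} the pro-$p$ groups are separated by means of the Lie correspondence for uniform groups and Snopce's commensurability theorem~\cite{Sno16}. Our groups act by scalars of a quadratic field, and it is enough to compare two scalars (Lemma~\ref{lem:affine}).
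\item In~\cite{CFG26} a vertex stabilizer is identified with an infinitely iterated wreath product, whose Sylow subgroups are then analysed. We never compute a vertex stabilizer. We show instead that a certain subgroup, if it fixes a vertex, must fix all its neighbours (Proposition~\ref{prop:tree}).
\end{enumerate}
Apart from textbook facts, the only result quoted is Smith's theorem of 2017 (Theorem~\ref{thm:smith}), on which~\cite{CFG26} also relies.

\section*{Acknowledgements}
Besides the overall plan, we owe to~\cite{CFG26} the idea of making the $p$-part of the local actions torsion-free, so that other pro-$p$ groups can be excluded. Our quadratic field does the job of the irreducibility condition imposed there. The groups $K(\alpha)$ below are metabelian pro-$p$ groups of the kind used by Snopce~\cite{Sno16}. Lemma~\ref{lem:embed} is a standard half-tree construction, in the tradition of Tits~\cite{Tit70} and Burger and Mozes~\cite{BM00}.

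\section*{AI Statement}
This note, including its proofs, was written by an AI system.

\section{Preliminaries}

\subsection{Permutation groups as topological groups}

Groups act on the left, and $G_y$ is the stabilizer in $G$ of a point $y$. Subgroups of $\Sym(Y)$ carry the \emph{permutation topology}, in which the pointwise stabilizers of finite sets form a base at the identity. We recall a well-known fact.

\begin{lem}\label{lem:closed}
If a tdlc group $N$ acts faithfully on a non-empty set $Y$ with compact open point stabilizers, then $N\to\Sym(Y)$ is a topological isomorphism onto a closed subgroup.
\end{lem}

\begin{proof}
The map is continuous because stabilizers are open. It therefore takes the compact open subgroup $N_y$ homeomorphically onto the stabilizer of $y$ in the image, which is open in the image. So it is a topological isomorphism onto its image. A locally compact subgroup of a Hausdorff group is closed.
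\end{proof}

\subsection{Groups acting on bi-regular trees}

Let $Y$ be an infinite set, disjoint from $\{1,2,3\}$, and let $N\leq\Sym(Y)$. Let $\Tree$ be the $(3,|Y|)$-biregular tree, and let $\Omega$ be its set of vertices of infinite valency. Working outwards from an edge, give each vertex $v$ a colour $c(v)$ so that the neighbours of each vertex in $\Omega$ are coloured bijectively by $Y$, and the neighbours of each trivalent vertex bijectively by $\{1,2,3\}$. Write $c_v$ for the restriction of $c$ to the neighbours of $v$. The \emph{local action} of $g\in\Aut(\Tree)$ at $v\in\Omega$ is
\[
\theta(g,v)=c_{gv}\circ g\circ c_v^{-1}\in\Sym(Y).
\]
We consider the group
\[
\cU(N)=\{\,g\in\Aut(\Tree)\mid \theta(g,v)\in N\text{ for all }v\in\Omega\,\},
\]
with the permutation topology from its action on the vertices. For $v\in\Omega$, the map $\theta(\cdot,v)$ is a continuous homomorphism $\cU(N)_v\to N$, and its kernel fixes every neighbour of $v$.

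In the notation of~\cite{Smi17}, this group is $\cU(\Sym(3),N)$ for the legal colouring that gives an arc $(v,u)$ the colour $c(u)$. As $\Sym(3)$ is finite, transitive and generated by its point stabilizers, Smith's theorem specializes as follows.

\begin{thm}[{\cite[Theorem~1(iv)--(vi)]{Smi17}}]\label{thm:smith}
Suppose that $N$ is closed and compactly generated, has finitely many orbits, has compact point stabilizers, and is generated by its point stabilizers. Then $\cU(N)$ is a compactly generated, abstractly simple tdlc group.
\end{thm}

\begin{lem}\label{lem:embed}
For every $y\in Y$ and every identity neighbourhood $O$ in $\cU(N)$, there is a continuous injective homomorphism $N_y\to\cU(N)$ with image in $O$.
\end{lem}

\begin{proof}
Choose a non-empty finite subtree $\Phi$ whose pointwise stabilizer lies in $O$. Infinitely many vertices have colour $y$, so some such vertex $u$ lies outside $\Phi$. Let $w\in\Omega$ be a neighbour of $u$ that is not on the path from $u$ to $\Phi$. Deleting the edge $\{u,w\}$ leaves a half-tree $H$ that contains $w$ and misses $\Phi$.

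Label each vertex of $H$ by the sequence of colours on the path from $u$ to that vertex. This identifies the vertices of $H$ with the finite sequences that begin with $y,c(w)$, alternate between $Y$ and $\{1,2,3\}$, and have distinct entries in any two positions at distance two. For $h\in N_y$, let $\hat h$ apply $h$ to all the entries in $Y$ of each label, and let $\hat h$ fix the vertices outside $H$. Then $\hat h$ is an automorphism of $\Tree$. Its local action is $h$ at the vertices of $\Omega$ in $H$ and is trivial at the other vertices of $\Omega$, so $\hat h\in O$. The homomorphism $h\mapsto\hat h$ is injective because $\theta(\hat h,w)=h$, and it is continuous because each label has finitely many entries.
\end{proof}

\section{Constructing simple tdlc groups from affine maps of a plane}

Since $-1$ is not a square modulo $7$, adjoining $i=\sqrt{-1}$ to $\Q_7$ gives a quadratic extension $F$, with ring of integers $R=\Z_7[i]$. Let $z\mapsto\bar z$ be its non-trivial $\Q_7$-automorphism. The exponential series defines an isomorphism of topological groups from $7R$ onto the multiplicative group $1+7R$; see \cite[Chapter~II, Proposition~5.5]{Neu99}. For $\alpha\in\Z_7$ put
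\[
\Lambda(\alpha)=\{\,\exp(s(1+\alpha i))\mid s\in7\Z_7\,\}\cong\Z_7
\qquad\text{and}\qquad
K(\alpha)=R\rtimes\Lambda(\alpha),
\]
where $\Lambda(\alpha)$ acts on $R$ by multiplication. Then $K(\alpha)$ is a pro-$7$ group.

For $j\in\{0,1\}$, the linear involution
\[
\sigma_j\colon F^2\to F^2,\qquad (z_1,z_2)\mapsto(7^{-j}z_2,\,7^{j}z_1)
\]
preserves the compact open subgroup $B_j=R\times7^jR$. The product $\delta=\sigma_1\sigma_0$ sends $(z_1,z_2)$ to $(7^{-1}z_1,7z_2)$, so $D=\langle\sigma_0,\sigma_1\rangle$ is infinite dihedral and contains no non-trivial scalar. Give $D$ the discrete topology, let $\Lambda(\alpha)$ act on $F^2$ by scalars, and form the tdlc group
\[
N(\alpha)=F^2\rtimes(\Lambda(\alpha)\times D).
\]
Its elements are the affine maps $x\mapsto\lambda dx+t$ of $F^2$ with $\lambda\in\Lambda(\alpha)$, $d\in D$ and $t\in F^2$. It permutes the infinite set of \emph{boxes}
\[
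Y=\{\,gB_j\mid g\in N(\alpha),\ j\in\{0,1\}\,\}.
\]

\begin{prop}\label{prop:N}
The action on $Y$ identifies the topological group $N(\alpha)$ with a subgroup of $\Sym(Y)$ that satisfies the hypotheses of Theorem~\ref{thm:smith}. The stabilizer of $B_0$ contains a copy of $K(\alpha)$.
\end{prop}

\begin{proof}
There are at most two orbits. We have $D=\langle\delta\rangle\langle\sigma_j\rangle$ and $\delta^nB_j=7^{-n}R\times7^{n+j}R$, and these sets are invariant under $\Lambda(\alpha)$. Hence the stabilizer of $B_j$ is
\[
V_j=B_j\rtimes(\Lambda(\alpha)\times\langle\sigma_j\rangle).
\]
This group is compact and open, and $V_0$ contains $(R\times0)\rtimes\Lambda(\alpha)\cong K(\alpha)$. Each point $t\in F^2$ is the intersection of the boxes $t+\delta^nB_0$ for $n\in\Z$, so the action on $Y$ is faithful and Lemma~\ref{lem:closed} applies.

The group $\langle V_0,V_1\rangle$ contains $\Lambda(\alpha)$ and $D$. It therefore contains the subgroups $\delta^nB_0$ of $F^2$ for all $n\in\Z$, and these generate $F^2$. Thus $N(\alpha)=\langle V_0,V_1\rangle$, which shows both that $N(\alpha)$ is compactly generated and that it is generated by point stabilizers.
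\end{proof}

Define $S(\alpha)=\cU(N(\alpha))$. Combining the proposition with Theorem~\ref{thm:smith} and Lemma~\ref{lem:embed} gives the following.

\begin{cor}\label{cor:S}
The group $S(\alpha)$ is a compactly generated, abstractly simple tdlc group. Every open subgroup of $S(\alpha)$ receives a continuous injective homomorphism from $K(\alpha)$. In particular, $S(\alpha)$ is not discrete.
\end{cor}

\section{Distinguishing the groups by their fixed vertices}

Throughout this section, $\alpha,\beta\in\Z_7$ and $\beta\neq\pm\alpha$.

\begin{lem}\label{lem:affine}
Let $\Lambda$ be a non-trivial closed subgroup of $\Lambda(\beta)$. Then every continuous homomorphism $\rho\colon R\rtimes\Lambda\to N(\alpha)$ is trivial on $R$.
\end{lem}

\begin{proof}
Fix $\lambda\in\Lambda\setminus\{1\}$, say $\lambda=\exp(s(1+\beta i))$ with $0\neq s\in7\Z_7$. Then $\bar\lambda=\exp(s(1-\beta i))$. Neither $s(1+\beta i)$ nor $s(1-\beta i)$ lies on the line $\Q_7(1+\alpha i)$, so
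\begin{equation}\label{eq:scalars}
\lambda\notin\Lambda(\alpha)\qquad\text{and}\qquad\bar\lambda\notin\Lambda(\alpha).
\end{equation}

The discrete group $D$ has no element of order $7$, so $\rho$ maps the pro-$7$ group $R\rtimes\Lambda$ into $F^2\rtimes\Lambda(\alpha)$. Let $\pi$ be the projection of the latter group onto $\Lambda(\alpha)$. As $\Lambda(\alpha)$ is abelian, $\pi\rho$ kills the commutator $\lambda z-z$ for each $z\in R$. The non-zero ideal $(\lambda-1)R$ has finite index in $R$ and $\Lambda(\alpha)$ is torsion-free, so $\pi\rho$ kills $R$.

Thus $\rho$ restricts to a map $f\colon R\to F^2$ that is continuous and additive, and hence $\Z_7$-linear. Put $\mu=\pi\rho(\lambda)\in\Lambda(\alpha)$. Conjugating by $\lambda$ gives $f(\lambda z)=\mu f(z)$ for all $z\in R$. Since $a=\lambda+\bar\lambda$ and $b=\lambda\bar\lambda$ lie in $\Z_7$, we obtain
\[
(\mu-\lambda)(\mu-\bar\lambda)f(z)=(\mu^2-a\mu+b)f(z)=f\bigl((\lambda^2-a\lambda+b)z\bigr)=0.
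\]
By~\eqref{eq:scalars}, $(\mu-\lambda)(\mu-\bar\lambda)$ is a non-zero element of the field $F$. Therefore $f=0$.
\end{proof}

\begin{prop}\label{prop:tree}
Every continuous homomorphism from $K(\beta)$ to a vertex stabilizer of $S(\alpha)$ is trivial on $R$.
\end{prop}

\begin{proof}
Such a homomorphism makes $K(\beta)$ act on $\Tree$ with open vertex stabilizers and with a fixed vertex. Since $\Tree$ is connected, it suffices to show that if $R$ fixes a vertex $v$, then $R$ fixes every neighbour of $v$.

The stabilizer of $v$ in $K(\beta)$ is open and contains $R$. So it equals $R\rtimes\Lambda$ for some open subgroup $\Lambda$ of $\Lambda(\beta)$, and $\Lambda$ is closed and non-trivial. If $v$ is trivalent, this pro-$7$ group acts trivially on the three neighbours of $v$. Otherwise the local action at $v$ is a continuous homomorphism $R\rtimes\Lambda\to N(\alpha)$, which is trivial on $R$ by Lemma~\ref{lem:affine}.
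\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Consider the groups $S(\alpha)$ for $\alpha$ in the set $1+7\Z_7$, which has cardinality $2^{\aleph_0}$. By Corollary~\ref{cor:S}, each is a non-discrete, compactly generated, abstractly simple tdlc group.

Let $\alpha,\beta\in1+7\Z_7$ be distinct, so that $\beta\neq\pm\alpha$. Suppose that $\psi\colon O\to S(\alpha)$ is a continuous injective homomorphism defined on an open subgroup $O$ of $S(\beta)$. For any vertex $v$, the subgroup $\psi^{-1}(S(\alpha)_v)$ is open in $S(\beta)$. By Corollary~\ref{cor:S} it receives a continuous injective homomorphism from $K(\beta)$. Composing with $\psi$ gives a continuous injective homomorphism $K(\beta)\to S(\alpha)_v$, contrary to Proposition~\ref{prop:tree}. So no such $\psi$ exists, and in particular $S(\alpha)$ and $S(\beta)$ are not locally isomorphic. \qed

\begin{thebibliography}{CFG+26}

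\bibitem[BM00]{BM00}
M.~Burger and S.~Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 113--150.

\bibitem[CM11]{CM11}
P.-E.~Caprace and N.~Monod, \emph{Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128.

\bibitem[CFG+26]{CFG26}
I.~Castellano, J.~Fari\~na-Asategui, M.~E.~Garciarena, B.~Marchionna, M.~Quick, C.~D.~Reid, S.~M.~Smith, S.~Tornier, M.~Vannacci and J.~S.~Wilson, \emph{Uncountably many local isomorphism types of compactly generated simple groups}, preprint (2026), arXiv:2609.17410.

\bibitem[KM]{KM}
E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem[Neu99]{Neu99}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss. 322, Springer, Berlin, 1999.

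\bibitem[Smi17]{Smi17}
S.~M.~Smith, \emph{A product for permutation groups and topological groups}, Duke Math. J. \textbf{166} (2017), no.~15, 2965--2999.

\bibitem[Sno16]{Sno16}
I.~Snopce, \emph{Uncountably many non-commensurable finitely presented pro-$p$ groups}, J. Group Theory \textbf{19} (2016), 515--521.

\bibitem[Tit70]{Tit70}
J.~Tits, \emph{Sur le groupe des automorphismes d'un arbre}, in: Essays on topology and related topics, Springer, New York, 1970, 188--211.

\end{thebibliography}

\end{document}
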